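\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C\mathrm P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\id}{{\rm id}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Int}{{\rm Int}\,}
\newcommand{\Conf}{{\rm Conf}}

\begin{document}

\title{Unknotted nilmanifolds in $\RR^{p+3}$ and the least codimension of DE attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to finite covers, the least codimension in which Smale's DE attractors occur in Euclidean space. Every expanding map of a $p$-dimensional infranilmanifold has a finite cover from which an attractor can be derived and realized by a compactly-supported diffeomorphism of $\RR^{p+2}$ if the manifold is flat, and of $\RR^{p+3}$ otherwise. Neither dimension can be lowered. The main ingredient is that every nilmanifold has a finite cover which embeds in codimension three in an unknotted way, and that there are only finitely many such embeddings up to ambient diffeomorphism. The same ingredient realizes Anosov automorphisms of nilmanifolds, up to covers and powers, as attractors in codimension three. We also answer a question of Ding, Pan, Wang and Yao: a closed manifold carries a diffeomorphism whose non-wandering set consists of DE attractors and repellers if and only if it is a three-dimensional lens space.
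\end{abstract}

2020 AMS subject class 37D20 57R40 57R67 22E25

\section{Introduction}

Among the basic sets described by Smale in \cite{Sm}, the attractors derived from expanding maps are the ones that do not come with an ambient manifold. They are defined by self-embeddings of disk bundles, and one is left with two problems. The local problem asks how much room is needed to extend such a self-embedding to a diffeomorphism of Euclidean space. The global problem asks which closed manifolds carry a diffeomorphism all of whose basic sets are of this kind. We solve the first problem up to finite covers, and the second completely. Manifolds and embeddings are smooth throughout.

\begin{definition}\label{DE}
Let $M$ be a closed connected manifold of dimension $p\geq1$.

(1) A map $\phi:M\to M$ is \emph{expanding} if its differential lengthens all nonzero vectors in some Riemannian metric.

(2) Let $E$ be the unit disk bundle of a Euclidean vector bundle of rank $q$ over $M$. A \emph{hyperbolic bundle embedding} lifting $\phi$ is an embedding $e:E\to\Int E$ which covers $\phi$ and is a similarity of constant ratio on the fibers. The set $\bigcap_{i\geq0}e^i(E)$ is a \emph{DE attractor} of type $(p,q)$.

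(3) A diffeomorphism $f$ of a $(p+q)$-manifold $X$ \emph{realizes} an attractor of type $(p,q)$ derived from $\phi$ if $f\circ\jmath=\jmath\circ e$ for some embedding $\jmath:E\to X$ and some hyperbolic bundle embedding $e$ lifting a positive power of $\phi$. A \emph{DE repeller} of $f$ is a DE attractor of $f^{-1}$.
\end{definition}

Powers are allowed here as in \cite{DLWY}; they do not change the solenoid $\varprojlim(M,\phi)$, to which the attractor is homeomorphic. By Gromov's theorem \cite{Gr}, every expanding map is topologically conjugate to an \emph{algebraic} one on an infranilmanifold (see Section \ref{Sec-two}).

Ding, Liu, Wang and Yao \cite{DLWY} realized an attractor derived from any expanding map in $\RR^{2p+1}$, and from any expanding map of the torus $T^p$ in $\RR^{p+2}$. For manifolds that are not flat we know of no general improvement of their codimension $p+1$. Other expanding attractors in spheres, of codimension at least their dimension, are constructed in \cite{MZ}. The theorem on tori cannot be extended far:

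\begin{prop}\label{main-two}
Suppose an expanding map of $M$ lifts to a hyperbolic bundle embedding with $q$-dimensional fibers. Then $q\geq2$. If $q=2$, then $M$ is homeomorphic to a flat manifold.
\end{prop}

Our main result is that one more dimension is always enough, whatever the dimension and the nilpotency class of $M$.

\begin{theorem}\label{main-realize}
Let $\phi$ be an algebraic expanding map of a $p$-dimensional infranilmanifold $M$. Let $q$ be the least integer for which there are a connected finite cover $M'\to M$, a lift $\phi':M'\to M'$ of $\phi$, and a compactly-supported diffeomorphism of $\RR^{p+q}$ realizing an attractor of type $(p,q)$ derived from $\phi'$. Then
$$q=2\ \text{ if $M$ is flat},\qquad q=3\ \text{ otherwise}.$$
\end{theorem}

\begin{remark}
Since the support is compact, the attractor is realized in every manifold of dimension $p+q$. The finite cover cannot be omitted. A product of $k$ Klein bottles admits expanding maps, but its $k$-th normal Stiefel--Whitney class is nonzero, so it does not embed in Euclidean space with codimension $k$. We do not determine the least codimension for a fixed $M$ without covers. For many maps, however, the cover does not change the solenoid (Remark \ref{same}).
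\end{remark}

To see where the third dimension is used, let $M$ be a Heisenberg manifold. Lifting $\phi$ to $M\times D^q$ amounts to separating the sheets of the covering $\phi$ by a function $M\to\RR^q$. When $q=2$ this represents $\pi_1(M)$ in a braid group, where its commutator subgroup must die, and that is incompatible with expansion. When $q=3$ the configuration spaces are simply connected, and we shall see that the obstructions disappear on a finite cover.

Two harder points remain. First, $M$ itself has to be embedded in codimension three. Second, an embedding has to be equivalent to one of its own satellites $\jmath\circ e^k$. For tori both points are handled in \cite{DLWY} with an explicit standard model, and none is available for nilmanifolds. We use a homotopy condition in its place. In classical knot theory, the untwisted unknot is the only framed knot whose longitude is null-homotopic in the exterior. We take a virtual form of this property as the definition of unknottedness (Definition \ref{unknotted}), and prove that unknotted embeddings exist and fall into finitely many types. One consequence is the following analogue of the extension theorem of \cite{DLWY} for torus automorphisms.

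\begin{theorem}\label{main-extend}
Every nilmanifold of dimension $p\geq3$ has a finite cover $M'$, to which all its endomorphisms lift, and an embedding $M'\hookrightarrow\RR^{p+3}$ with the following property. The automorphisms of $M'$ that extend to compactly-supported diffeomorphisms of $\RR^{p+3}$ form a subgroup of finite index in $\Aut(M')$. If $\tau\in\Aut(M')$ is Anosov, then some power of $\tau$ has such an extension for which $M'$ is a hyperbolic attractor.
\end{theorem}

We turn to the global problem. Jiang, Ni and Wang \cite{JNW} solved it for orientable $3$-manifolds, where the answer is the lens spaces. Ding, Pan, Wang and Yao \cite{DPWY} showed, under orientability assumptions, that the manifold must be a rational homology sphere and the attractors must have codimension two. They excluded dimension four and the case of two toral attractors in higher dimensions, and asked which dimensions can occur \cite[Question 1.3]{DPWY}.

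\begin{theorem}\label{main-global}
A closed connected manifold $X$ admits a diffeomorphism whose non-wandering set is a finite disjoint union of DE attractors and DE repellers if and only if $X$ is a three-dimensional lens space.
\end{theorem}

Here $S^3$ counts as a lens space and $S^1\times S^2$ does not. No orientability is assumed.

Several ideas below are borrowed. The plan of finding two equivalent satellites by a finiteness theorem, and the use of the Smith normal form, come from \cite{DLWY}. Lemma \ref{browder} is Browder's embedding construction \cite{Br1}, which we repeat in order to keep track of the framing and the longitude. Killing torsion obstructions on finite covers is in the spirit of Deligne and Sullivan \cite{DS}, and Proposition \ref{finite} is in the spirit of Sullivan's classification of manifolds up to finite ambiguity \cite{Su}. The link between braid groups and coverings embedded in plane bundles is classical \cite{Ha}.

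Section \ref{Sec-two} contains the proof of Proposition \ref{main-two}. In Section \ref{Sec-unknot} we construct unknotted embeddings, bound the number of their types, and deduce Theorem \ref{main-extend}. In Section \ref{Sec-realize} we lift expanding maps so that unknottedness is preserved, and prove Theorem \ref{main-realize}. Theorem \ref{main-global} is proved in Section \ref{Sec-global}, which depends only on Section \ref{Sec-two}.

\section{Obstructions in codimension $2$}\label{Sec-two}

In this section we fix notation and prove Proposition \ref{main-two}.

Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\fn$. A \emph{nilmanifold} is a quotient $\Gamma\backslash N$ by a lattice. An \emph{endomorphism} of it is the map induced by some $A\in\Aut(N)$ with $A(\Gamma)\subset\Gamma$; this is a covering with $|\det A|$ sheets. It is an \emph{automorphism} if $A(\Gamma)=\Gamma$.

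An \emph{infranilmanifold} is a closed manifold $\Pi\backslash N$, where $\Pi\subset N\rtimes\Aut(N)$ acts freely and properly and has finite image in $\Aut(N)$. The group $\Gamma=\Pi\cap N$ is a lattice in $N$, and the manifold is flat when $N$ is abelian. An \emph{algebraic expanding map} is one induced by an automorphism $A$ with $A\Pi A^{-1}\subset\Pi$ whose eigenvalues on $\fn$ have modulus greater than $1$. Every expanding map is topologically conjugate to one of these (\cite{Gr}, \cite{De}; one moves a fixed point to the identity of $N$). We need three facts.
\begin{itemize}
\item[(F1)] An expanding map $\phi$ satisfies $\bigcap_k\phi_*^k(\Pi)=1$, because $A^{-1}$ is a contraction.
\item[(F2)] The eigenvalues of an expanding map on $H^j(M;\RR)$, $j>0$, have modulus greater than $1$.
\item[(F3)] A connected finite cover of a nilmanifold induces an isomorphism on rational homology.
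\end{itemize}
The last two follow from Nomizu's isomorphism $H^*(\Gamma\backslash N;\RR)\cong H^*(\fn)$ \cite{No}; for (F2) see also \cite[Theorem 1.4]{DPWY}.

\begin{proof}[Proof of Proposition \ref{main-two}]
The argument is topological, so we may take $\phi$ to be algebraic. Let $d>1$ be its number of sheets, and let $\xi$ be the vector bundle underlying $E$. The linear part of $e$ gives an isomorphism $\xi\cong\phi^*\xi$. The restriction of $e^k$ to the zero section embeds the connected $d^k$-sheeted covering $\phi^k$ fiberwise in $\xi$. If $q\leq1$, the monodromy of this covering preserves or reverses a linear order on a fiber. It is transitive, so $d^k\leq2$ for all $k$, which is absurd.

Let $q=2$. As $\phi^*w_1(\xi)=w_1(\xi)$, the map $\phi$ lifts to the nilmanifold with group $\Gamma\cap\ker w_1(\xi)$. There the Euler class of $\xi$ is preserved up to sign, so it is torsion by (F2). A torsion class in $H^2$ is the Bockstein of a class in some $H^1(\,\cdot\,;\ZZ_m)$, and vanishes on the corresponding cyclic cover. Hence $\xi$ becomes trivial on a finite cover $\Gamma'\backslash N$ with $\Gamma'\subset\Gamma$.

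Pulling back the embedded covering $\phi^k$, we get a homomorphism from $\Gamma'$ to the braid group on $d^k$ strands which lifts the action of $\Gamma'$ on the cosets of $\phi_*^k(\Pi)$ in $\Pi$. Its image $H$ is nilpotent, and torsion-free because braid groups are. The pure braid group is the product of $\ZZ$ with the pure mapping class group of a punctured sphere, and solvable subgroups of mapping class groups are virtually abelian \cite{BLM}. So $H$ is virtually abelian. Since roots are unique in a torsion-free nilpotent group, $H$ is abelian. Therefore $[\Gamma',\Gamma']\subset\phi_*^k(\Pi)$ for every $k$. By (F1), $\Gamma'$ is abelian, and so is $N$.
\end{proof}

\section{Unknotted nilmanifolds in $\RR^{p+3}$ and extendable automorphisms}\label{Sec-unknot}

In this section we prove that unknotted embeddings exist (Proposition \ref{exist}) and have finitely many types (Proposition \ref{finite}). Theorem \ref{main-extend} follows at the end.

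Put $n=p+3$ and $S^n=\RR^n\cup\{\infty\}$. Fix $v_0\in S^2=\partial D^3$, and write $\Sigma^kZ_+=(Z\times S^k)/(Z\times *)$. A \emph{framing} of a closed manifold $M$ is a homotopy class of trivializations of its stable tangent bundle. Two framings differ by an element of the finitely generated abelian group $[M,O]$. On a nilmanifold, a basis of $\fn$ gives an \emph{invariant} framing. We call a framing \emph{almost invariant} if it differs from an invariant one by an element of finite order. There are finitely many almost invariant framings, and endomorphisms pull them back to almost invariant framings.

An embedding $\jmath:M\times D^3\to\RR^n$ induces a framing of $M$. Its \emph{exterior} is $Y_\jmath=S^n-\jmath(M\times\Int D^3)$, which is simply connected by general position. Its \emph{longitude} is the map $\lambda_\jmath:M\to Y_\jmath$, $x\mapsto\jmath(x,v_0)$.

\begin{definition}\label{unknotted}
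Let $M$ be a nilmanifold and $\varpi:\hat M\to M$ a connected finite cover. An embedding $\jmath:M\times D^3\to\RR^n$ is \emph{$\varpi$-unknotted} if $\lambda_\jmath\circ\varpi$ is null-homotopic and the framing induced by $\jmath$ is almost invariant. Two embeddings $\jmath,\jmath'$ have the same \emph{type} if $\jmath'=h\circ\jmath$ for a compactly-supported diffeomorphism $h$ of $\RR^n$.
\end{definition}

The nilmanifolds that we embed are those which look like tori modulo a large integer.

\begin{definition}
A nilmanifold $\Gamma\backslash N$ is \emph{$K$-commutative} if $\fl=\log\Gamma$ is an additive lattice in $\fn$ and
$$\log(\exp x\,\exp y)\equiv x+y\pmod{K\fl}\qquad\text{for all }x,y\in\fl.$$
In this case $\log$ induces an epimorphism $\Gamma\to\fl/K\fl$ with kernel $\exp(K\fl)$.
\end{definition}

\begin{lemma}\label{cover}
For every $K\geq1$, every nilmanifold has a $K$-commutative finite cover to which all its endomorphisms lift.
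\end{lemma}

\begin{proof}
The additive span $\fl_0$ of $\log\Gamma$ is a lattice in $\fn$, the bracket is rational with respect to it, and $c_0\fl_0\subset\log\Gamma$ for some integer $c_0\geq1$ \cite[Sections 5.1 and 5.4]{CG}. The Campbell--Hausdorff formula reads
$$\log(\exp sx\,\exp sy)-sx-sy=\sum_{j\geq2}s^jH_j(x,y),$$
where the sum is finite and the $H_j$ are rational polynomial maps. Replacing $c_0$ by a multiple, we may assume that $c_0H_j(x,y)\in\fl_0$ for all $x,y\in\fl_0$. For $s=c_0K$ the right side lies in $Ks\fl_0$. So $\exp(s\fl_0)$ is a subgroup of $\Gamma$, is a lattice, and defines a $K$-commutative cover. Every $A$ with $A(\Gamma)\subset\Gamma$ maps $s\fl_0$ into itself.
\end{proof}

Torsion obstructions will be removed over lens spaces. Let $L_m=S^{2p+1}/\ZZ_m$. This is the unit circle bundle of $\eta^m$, where $\eta$ is the Hopf line bundle over $\CP^p$. Let $L'_m$ be its standard $2p$-skeleton. The complex $L'_m$ is rationally acyclic, and its universal cover is $(2p-1)$-connected. For $m\mid K$, raising the coordinates to the power $K/m$ and normalizing gives a map $\varrho:L_K\to L_m$. It is a map of principal circle bundles, and induces the reduction $\ZZ_K\to\ZZ_m$ on fundamental groups.

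\begin{lemma}\label{lens}
Let $\mathcal E\to L_m$ be a fibration whose fiber is connected and simple, with finite fundamental group. For some multiple $K$ of $m$, the pullback $\varrho^*\mathcal E$ has a section over $L'_K$. If the fiber is simply connected, any multiple $K$ of $m^{4^p}$ will do.
\end{lemma}

\begin{proof}
There is a section over the $1$-skeleton. Given one over the $j$-skeleton, $1\leq j<2p$, the next obstruction lies in $H^{j+1}(L_m;\pi_j)=H^{j+1}(\ZZ_m;\pi_j)$, where $\pi_j$ is the $j$-th homotopy group of the fiber, viewed as a $\ZZ_m$-module. By the periodicity of the cohomology of cyclic groups, it equals $x\cup y$, with $x$ a generator of $H^2(\ZZ_m;\ZZ)$ and $y\in H^{j-1}(\ZZ_m;\pi_j)$. The class $\varrho^*x$ is divisible by $K/m$, so the obstruction vanishes on $L_K$ as soon as $K/m$ annihilates $y$. For $j\geq2$ we may take $K=m^2$, and for $j=1$ we may take $K=m|\pi_1|$. Now replace $m$ by $K$ and continue. There are fewer than $2p$ steps.
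\end{proof}

A closed manifold $M$ of dimension $k$ with a framing $F$ defines, through its identity map, a class $[M,F]$ in the framed bordism group $\Omega_k^{\rm fr}(M)=\pi_k^s(M_+)$. We say that $(M,F)$ is \emph{reducible} if this class is the stabilization of an element of $\pi_{k+2}(\Sigma^2M_+)$. The next lemma shows that reducibility passes to circle bundles with no loss of codimension. The reason is that $\pi_i(S^3)$ is finite for $i>3$.

\begin{lemma}\label{circle}
There is an integer $K_p\geq1$ with the following property. Let $(B,F)$ be reducible, with $\dim B<p$, and let $M\to B$ be a principal circle bundle whose Euler class is divisible by $K_p$. Let $\tilde F$ be the framing of $M$ given by $F$ and the vector field generating the action. Then $M$ is reducible for a framing that differs from $\tilde F$ by an element of finite order.
\end{lemma}

\begin{proof}
We begin with a universal example. The fiberwise one-point compactification $S^{V_m}$ of $V_m=\eta^m\oplus\RR$ is an oriented $S^3$-fibration over $\CP^p$ with a section at infinity. Such fibrations are classified by maps to $B\Omega^3_1S^3$, where $\Omega^3_1S^3$ is the monoid of based self-maps of degree one. This classifying space is simply connected and has finite homotopy groups. The self-map of $\CP^p$ that raises coordinates to the power $m$ pulls $V_1$ back to $V_m$ and multiplies $H^{2j}$ by $m^j$. By obstruction theory, for a suitable $m$ there is a fiberwise based map of degree one
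$$h:\CP^p\times S^3\to S^{V_m}.$$
Over $L_m$ the bundle $V_m$ has a tautological trivialization, by the tangential direction, the radial direction and the summand $\RR$. So $h$ determines a map $u:L_m\to\Omega^3_1S^3$.

Let $SG=\varinjlim\Omega^k_1S^k$, and let $J:SO\to SG$ be the natural map. The space $G/O=SG/SO$ is simply connected and has $\pi_2=\ZZ_2$. Apply Lemma \ref{lens} to the pullback of its path fibration along $L_m\to SG\to G/O$. We obtain a multiple $K_p$ of $m$ such that $u\circ\varrho$, restricted to $L'_{K_p}$, is stably homotopic to $J\circ g$ for some $g:L'_{K_p}\to SO$. The class of $g$ has finite order, since $L'_{K_p}$ is rationally acyclic.

Now let $M\to B$ be as in the statement, and put $b=\dim B$. There is a bundle map $M\to L_{K_p}$, and as a map it is homotopic into $L'_{K_p}$. Compose it with $\varrho$ and pull back the universal data. We get a bundle $V=\zeta\oplus\RR$ over $B$, with $M$ the unit circle bundle of $\zeta$, and maps $h:B\times S^3\to S^V$ and $u:M\to\Omega^3_1S^3$. Stably $u\simeq J\circ g_M$, where $g_M\in[M,SO]$ has finite order.

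The radial direction and the summand $\RR$ trivialize the normal bundle of $M$ in $V$. This gives a collapse map $\kappa$ from the Thom space ${\rm Th}(V)$ to $\Sigma^2M_+$. Let $\beta\in\pi_{b+2}(\Sigma^2B_+)$ represent $[B,F]$, and let $\alpha$ be the composite
$$S^{b+3}\xrightarrow{\ \Sigma\beta\ }\Sigma^3B_+\xrightarrow{\ h\ }{\rm Th}(V)\xrightarrow{\ \kappa\ }\Sigma^2M_+.$$
We claim that $\alpha$ stabilizes to $\pm u_*[M,\tilde F]$, where $u_*$ is induced by the self-map $(x,v)\mapsto(x,u(x)v)$ of $\Sigma^3M_+$.

To see this, make $h$ transverse to the zero section by a fiberwise homotopy, and let $Q\subset B\times\RR^3$ be the preimage. It comes with an isomorphism $TQ\oplus V\cong TB\oplus\RR^3$. Take the circles in $\zeta$ to be very small. Then the stable class of $\alpha$ is represented by $\tilde Q=Q\times_BM\to M$, with the framing
$$T\tilde Q\oplus\RR^2\cong TQ\oplus V\cong TB\oplus\RR^3,$$
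where the first isomorphism uses the tautological trivialization of $V$. On the other hand, $u$ is the base change of $h$ along $M\to B$. So $u_*[M,\tilde F]$ is represented by the same map $\tilde Q\to M$, with the framing
$$T\tilde Q\oplus\RR^3\cong\RR\oplus TQ\oplus V\cong\RR\oplus TB\oplus\RR^3.$$
The two framings differ by a constant permutation of trivial summands, which proves the claim.

Since $u\simeq J\circ g_M$ stably, $u_*[M,\tilde F]$ is the class of $M$ with the framing $\tilde F$ twisted by $g_M$. This class is the stabilization of $\pm\alpha$.
\end{proof}

\begin{lemma}[cf. \cite{Br1}]\label{browder}
Let $(M,F)$ be connected and reducible, of dimension $p\geq3$. Then some embedding $M\times D^3\to\RR^{p+3}$ induces $F$ and has null-homotopic longitude.
\end{lemma}

\begin{proof}
Put $E=M\times D^3$, and let $\alpha:S^{n-1}\to\Sigma^2M_+$ represent $[M,F]$. Let $Y=\Sigma^2M_+\cup_\alpha D^n$, a simply connected complex. Using a mapping cylinder, regard the quotient map $\partial E\to\Sigma^2M_+\subset Y$ as an inclusion, and form $X=E\cup_{\partial E}Y$.

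Without its $n$-cell $D^n$, the space $X$ is homotopy equivalent to $E/(M\times v_0)$, which is the reduced cone on $\Sigma^2M_+$. Hence there is a homotopy equivalence $s:S^n\to X$ whose composite with the collapse $X\to E/\partial E=\Sigma^3M_+$ is $\Sigma\alpha$. In particular the collapse has degree one. Cap product with the fundamental class maps the cohomology sequence of $(X,E)$ to the homology sequence of $(X,Y)$, and the five lemma shows that $(Y,\partial E)$ is a Poincar\'e pair.

By transversality we may assume that $s^{-1}(E)=P\times D^3$, and that on this set $s$ is the product of a map $P\to M$ with the identity. The framed manifold $P\to M$ represents $[M,F]$, so there is a framed bordism $U\to M$ from $P$ to $(M,F)$. Attach $U\times D^3$ to $S^n\times[0,1]$ along $P\times D^3\times1$. The result is a framed bordism over $X$ from $s$ to a map of degree one
$$X'=E\cup_{\partial E}Y'\longrightarrow E\cup_{\partial E}Y=X.$$
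This map is the identity on $E$ and sends $Y'$ to $Y$, and the framing of $X'$ restricts to $F$ on $E$.

By additivity, the surgery obstruction of $Y'\to Y$ relative to the boundary equals that of $X'\to X$. The latter is zero by bordism invariance. Simply connected surgery \cite{Br2} in the interior of $Y'$ therefore turns $Y'\to Y$ into a homotopy equivalence, keeping the framing on $E$. Then $X'$ is a homotopy sphere of dimension $n\geq6$, so the complement of a point of $\Int Y'$ is diffeomorphic to $\RR^n$. If the diffeomorphism is suitably oriented, the resulting embedding of $E$ induces $F$. Its longitude is null-homotopic because $M\times v_0$ is collapsed in $\Sigma^2M_+$.
\end{proof}

\begin{prop}\label{exist}
Let $M$ be a $K$-commutative nilmanifold of dimension $p\geq3$, where $K_p\mid K$. Then there is an embedding $M\times D^3\to\RR^{p+3}$ which is $\varpi$-unknotted for every $\varpi$, including $\varpi=\id$.
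\end{prop}

\begin{proof}
By Lemma \ref{browder}, it is enough to show that every $K$-commutative nilmanifold $M$ of dimension at most $p$ is reducible for an almost invariant framing. We use induction on the dimension. A point is reducible.

Otherwise choose a primitive vector $z\in\fl$ in the center of $\fn$. Then $M$ is a principal circle bundle over the $K$-commutative nilmanifold $B$ defined by $\fl/\ZZ z\subset\fn/\RR z$. An additive map $\fl\to\ZZ$ taking $z$ to $1$ reduces to a homomorphism $\Gamma\to\ZZ_K$ taking the class of the fiber to $1$. By the Gysin sequence, the Euler class of $M\to B$ vanishes modulo $K$. If $F$ is almost invariant on $B$, then $\tilde F$ is almost invariant on $M$. Lemma \ref{circle} completes the induction.
\end{proof}

We come to the finiteness of types. We use the Bott--Samelson and Milnor--Moore theorems and other standard facts of rational homotopy theory \cite{FHT}. We also use the following fact \cite[Section II.5]{HMR}: if $Z$ is a finite connected complex and $Y$ is simply connected of finite type, then the rationalization map $[Z,Y]\to[Z,Y_\QQ]$ is finite-to-one.

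\begin{prop}\label{finite}
Let $M$ be a nilmanifold of dimension $p\geq3$ and $\varpi:\hat M\to M$ a connected finite cover. There are only finitely many types of $\varpi$-unknotted embeddings $M\times D^3\to\RR^{p+3}$.
\end{prop}

\begin{proof}
Put $E=M\times D^3$. Let $\hat M^\circ$ be $\hat M$ with an open ball removed, and let $W=\Sigma^2\hat M^\circ_+\subset\Sigma^2\hat M_+$. For a $\varpi$-unknotted embedding $\jmath$ with exterior $Y$, write $g:\partial E\to Y$ for the restriction of $\jmath$. A \emph{marking} is a map $\Phi:\Sigma^2\hat M_+\to Y$ whose composite with the quotient map $\hat M\times S^2\to\Sigma^2\hat M_+$ is homotopic to $g\circ(\varpi\times\id)$. Markings exist because $\lambda_\jmath\circ\varpi$ is null-homotopic. We write $\psi=\Phi|_W$.

\medskip\noindent\emph{Step 1. The maps $\psi:W\to Y$ are rational equivalences. As $\jmath$ and $\Phi$ vary, they fall into finitely many classes up to homotopy equivalence under $W$.}

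By the Mayer--Vietoris sequence of $S^n$, the map $a\mapsto g_*(a\times[S^2])$ is an isomorphism $H_{j-2}(M)\to H_j(Y)$ for $2\leq j\leq p+1$, and the other reduced homology groups of $Y$ vanish. This identifies $\psi_*$ with $\varpi_*:H_{j-2}(\hat M)\to H_{j-2}(M)$ for $j-2<p$. By (F3), the groups $H_j(Y,W)$ are finite, with orders independent of $\jmath$ and $\Phi$. They vanish for $j\leq2$ and for $j>p+2$.

We now build $Y$ from $W_2=W$ by a homology decomposition. Suppose $\psi$ has been extended to a finite simply connected complex $W_k\supset W$, so that $H_j(Y,W_k)$ is zero for $j\leq k$ and equals $H_j(Y,W)$ for $j>k$. The homotopy fiber of $W_k\to Y$ is $(k-1)$-connected, with $k$-th homotopy group $H=H_{k+1}(Y,W)$. Map the Moore space $M(H,k)$ to this fiber by an isomorphism on $\pi_k$, and let $W_{k+1}$ be the mapping cone of the composite $M(H,k)\to W_k$. Then $\psi$ extends to $W_{k+1}$ with the same properties. There are finitely many possibilities for $H$, and $[M(H,k),W_k]$ is finite because $H$ is finite and $W_k$ has finitely generated homotopy groups. The map $W_{p+2}\to Y$ is a homotopy equivalence, so Step 1 follows.

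\medskip
Next we record the top cell of a marking. Let $a_1,\dots,a_s$ be a homogeneous basis of $H_{<p}(\hat M;\QQ)$, and let $a_0=[\hat M]$. The Pontryagin ring $T=H_*(\Omega W;\QQ)$ is the tensor algebra on generators $y_1,\dots,y_s$ of degrees $|y_i|=|a_i|+1\leq p$. Its primitive elements form the free graded Lie algebra $\LL=\pi_*(\Omega W)\otimes\QQ$. Let $\LL_k$ be the part of word length $k$.

Given a marking, identify $T$ with $H_*(\Omega Y;\QQ)$ by $\Omega\psi$. The adjoint $\Sigma\hat M_+\to\Omega Y$ of $\Phi$ sends the suspension of $a_i$ to $y_i$ for $i\geq1$. It sends the suspension of $a_0$ to a primitive element $P(\Phi)\in\LL$ of degree $p+1$. No generator has this degree, so
$$P(\Phi)=P_2+\dots+P_{p+1},\qquad P_k\in\LL_k.$$

\noindent\emph{Step 2. There is a finite subset of $\LL$ such that every $\varpi$-unknotted embedding has a marking with $P(\Phi)$ in this subset.}

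The element $P(\Phi)$ comes from the finitely generated group $H_{p+1}(\Omega Y;\ZZ)$. By Step 1, all the elements $P(\Phi)$ therefore lie in one lattice. It remains to bring them into a bounded set.

View $\Phi$ as an element of $\pi_2$ of the space of maps $\hat M\to Y$, based at the constant map. The fundamental group $[\hat M,\Omega Y]$ of this space acts on $\pi_2$ without changing free homotopy classes, so it takes markings to markings. On adjoints, $\theta:\hat M\to\Omega Y$ acts by pointwise conjugation. To compute the effect on homology, use the algebra
$${\rm Hom}(H_*(\hat M;\QQ),T)=H^*(\hat M;\QQ)\otimes T,$$
whose product corresponds to pointwise multiplication of loops. Let $\alpha_0,\dots,\alpha_s$ be the basis dual to $a_0,\dots,a_s$. Up to signs that depend only on degrees, the adjoint of $\Phi$ induces
$$\Phi_*=\alpha_0\otimes P(\Phi)+\sum_{t\geq1}\alpha_t\otimes y_t.$$
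The marking $\Phi'=\theta\cdot\Phi$ induces $\Phi'_*=\theta_*\Phi_*\theta_*^{-1}$.

Fix $k\geq2$, an index $i\geq1$, and an element $\ell\in\LL_{k-1}$ of degree $j=p-|a_i|\geq1$. By Poincar\'e duality there is $\beta\in H^j(\hat M;\QQ)$ with $\langle\beta\alpha_t,a_0\rangle=\delta_{it}$ for all $t\geq1$. Some map $\hat M\to\Omega S^{j+1}$ pulls back the generator of $H^j$ to a nonzero multiple of $\beta$. Indeed, a nonzero multiple of any odd-dimensional class on a finite complex is induced by a map to a sphere \cite{Se}; apply this to $\hat M$ if $j$ is odd and to $\Sigma\hat M$ if $j$ is even. Also, some map $S^{j+1}\to W$ represents a nonzero multiple of $\ell$. The composite $\theta_0:\hat M\to\Omega S^{j+1}\to\Omega W$ satisfies
$$\theta_{0*}=1+c\,\beta\otimes\ell+(\text{terms of length}\geq k),\qquad c\neq0,$$
since the remaining terms involve $\ell^2,\ell^3,\dots$. Note that $\theta_0$ and $c$ do not depend on $\jmath$ or $\Phi$. For $\theta=\Omega\psi\circ\theta_0$ we obtain
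$$\Phi'_*=\Phi_*+c\sum_{t\geq1}\pm\,\beta\alpha_t\otimes[\ell,y_t]+(\text{terms of length}>k).$$

Evaluate this on the basis. The new generators $y'_t=\Phi'_*(a_t)$ agree with $y_t$ modulo length $\geq k$, and $\Phi'_*(a_0)\equiv P(\Phi)\pm c[\ell,y_i]$ modulo length $>k$. By definition, $P(\Phi')$ is the polynomial that expresses $\Phi'_*(a_0)$ in the $y'_t$. It has no linear term, so substituting $y_t$ for $y'_t$ changes it only in length $>k$. Hence
$$P(\Phi')\equiv P(\Phi)\pm c\,[\ell,y_i]\pmod{\text{length}>k}.$$
Using $\theta^{-1}$ gives the opposite sign.

Finitely many of the brackets $[\ell,y_i]$ span the part of $\LL_k$ of degree $p+1$. So we can change $P_k$ by any element of a fixed lattice of full rank in that space, without changing $P_2,\dots,P_{k-1}$. Doing this for $k=2,\dots,p+1$ in turn brings $P(\Phi)$ into a fixed bounded set. This proves Step 2.

\medskip
Suppose now that $\jmath_1,\jmath_2,\dots$ are $\varpi$-unknotted and of distinct types. Write $Y_\nu$ and $g_\nu$ for their exteriors and boundary maps, and choose markings $\Phi_\nu$ as in Step 2.

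\medskip\noindent\emph{Step 3. After passing to a subsequence, the $\jmath_\nu$ induce the same framing, and there are homotopy equivalences $f_\nu:Y_\nu\to Y_1$ with $f_\nu\circ g_\nu=g_1$.}

By Steps 1 and 2, we may assume that the framings agree, that the $P(\Phi_\nu)$ agree, and that there are homotopy equivalences $f_\nu:Y_\nu\to Y_1$ with $f_\nu\psi_\nu\simeq\psi_1$. The adjoints of the maps $f_\nu\Phi_\nu$ then induce the same map on rational homology. Since $\Omega(Y_1)_\QQ$ is a product of rational Eilenberg--MacLane spaces, the $f_\nu\Phi_\nu$ become homotopic in $(Y_1)_\QQ$. Hence so do the maps $f_\nu g_\nu\circ(\varpi\times\id)$.

By (F3), $\varpi\times\id$ induces a bijection on homotopy classes of maps into the simply connected rational space $(Y_1)_\QQ$. Thus the $f_\nu g_\nu$ all have the same class in $[\partial E,(Y_1)_\QQ]$. They therefore lie in finitely many classes of $[\partial E,Y_1]$. Pass to a subsequence on which they are all homotopic, renumber, and compose with a homotopy inverse of the first $f_\nu$. The homotopy extension property finishes Step 3.

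\medskip\noindent\emph{Step 4. Two of the $\jmath_\nu$ have the same type.}

The $f_\nu$ define elements of the smooth structure set of $Y_1$ relative to the boundary. Since $Y_1$ is simply connected and $n\geq6$, this set fits into the surgery exact sequence \cite[Chapter 10]{Wa}
$$L_{n+1}(\ZZ)\longrightarrow\mathcal S_\partial(Y_1)\longrightarrow[Y_1/\partial Y_1,G/O].$$
The group on the left acts by connected sum with homotopy spheres, so its orbits are finite.

The image in $[Y_1/\partial Y_1,BO]$ of the normal invariant of $f_\nu$ is the difference of the stable tangent bundles of $Y_\nu$ and $Y_1$, identified over the boundary. Both bundles are trivialized by a framing of $S^n$. These trivializations agree on $\partial E$, because $\jmath_\nu$ and $\jmath_1$ induce the same framing. So the difference vanishes, and the normal invariant comes from $[Y_1/\partial Y_1,G]$. This set is finite, since $G$ has finite homotopy groups.

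It follows that two of the $Y_\nu$ are diffeomorphic by a map respecting the identifications of their boundaries with $\partial E$. Adding the identity of $E$, we get a diffeomorphism $h$ of $S^n$ with $h\circ\jmath_\nu=\jmath_{\nu'}$ for some $\nu\neq\nu'$. It preserves orientation, as the framings agree. By the disk theorem in the connected manifold $\Int Y_{\nu'}$, we may make $h$ the identity near $\infty$. This contradicts the choice of the $\jmath_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-extend}]
Let $M'$ be a $K_p$-commutative cover given by Lemma \ref{cover}. By Propositions \ref{exist} and \ref{finite}, the types of $\id$-unknotted embeddings of $M'\times D^3$ form a nonempty finite set. The group $\Aut(M')$ acts on this set by $\jmath\mapsto\jmath\circ(\tau\times\id)$. The stabilizer of the type of $\jmath$ has finite index, and its elements extend over $\RR^{p+3}$ via $\jmath|_{M'\times0}$.

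Each of these extensions can be taken to be $\tau\times\id$ on $\jmath(M'\times D^3)$. Compose it with a compactly-supported diffeomorphism that halves the disk fibers. If $\tau$ is Anosov, then $\jmath(M'\times0)$ becomes a hyperbolic attractor.
\end{proof}

\section{Realizing DE attractors in codimension $3$}\label{Sec-realize}

In this section we prove Theorem \ref{main-realize}. We need a lift of the expanding map which takes unknotted embeddings to unknotted satellites.

Let $\phi$ be an endomorphism with $d$ sheets of a $K$-commutative nilmanifold $M=\Gamma\backslash N$ of dimension $p\geq3$. Assume that $d^{4^p}$ divides $K$. Let $A$ be the automorphism inducing $\phi$, and let $\varpi:\hat M\to M$ be the cover with group $\hat\Gamma=\exp(K\fl)$. Since $A\hat\Gamma\subset\hat\Gamma$, there is a lift $\hat\phi:\hat M\to\hat M$ with $\varpi\hat\phi=\phi\varpi$.

The subgroup $\hat\Gamma$ is normal in $\Gamma$, and it lies in $A\Gamma$ because $d\,\fl\subset A\fl$. So the covering $\phi$ becomes trivial when pulled back along $\varpi$. In other words, there are exactly $d$ maps $s_1,\dots,s_d:\hat M\to M$ with $\phi s_j=\varpi$. We write $\Conf_d(\RR^3)$ for the space of ordered $d$-tuples of distinct points of $\RR^3$.

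\begin{prop}\label{lift}
There is a smooth map $c:M\to\RR^3$, injective on every fiber of $\phi$, such that
$$b=(c\,s_1,\dots,c\,s_d):\hat M\to\Conf_d(\RR^3)$$
is null-homotopic.
\end{prop}

\begin{proof}
By the Smith normal form, $\fl$ has a basis in which $A\fl=d_1\ZZ\oplus\dots\oplus d_p\ZZ$, with $d_1\cdots d_p=d$. The coordinates give an epimorphism $\Gamma\to(\ZZ_K)^p$ with kernel $\hat\Gamma$, and $A\Gamma$ is the preimage of $\prod_i d_i\ZZ_K$. The finite complex $Z=(L'_K)^p$ has fundamental group $(\ZZ_K)^p$ and a $(2p-1)$-connected universal cover. So the epimorphism is induced by a map $M\to Z$. The covering $\phi$ is the pullback of $Z_1\times\dots\times Z_p\to Z$, where $Z_i\to L'_K$ is the cyclic cover with $d_i$ sheets.

Consider the bundle over $L_{d_i}$ whose fiber at a point is the space of injections into $\RR^3$ of the fiber of $S^{2p+1}\to L_{d_i}$ at that point. Its fiber $\Conf_{d_i}(\RR^3)$ is simply connected. By Lemma \ref{lens}, its pullback has a section over $L'_K$. Such a section is a map $c_i:Z_i\to\RR^3$ that is injective on fibers. By compactness, $\sum_i\delta^ic_i$ is injective on the fibers of $Z_1\times\dots\times Z_p\to Z$ when $\delta>0$ is small.

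Let $c$ be the pullback of this map to $M$. Then $b$ factors through the universal cover of $Z$, so it is null-homotopic because $\dim\hat M\leq2p-1$. A close smooth approximation of $c$ has the same properties.
\end{proof}

Scale $c$ so that $|c|<1/2$. For small $\epsilon>0$, the formula
$$e(x,z)=(\phi(x),\,c(x)+\epsilon z)$$
defines an embedding of $E=M\times D^3$ into its interior. When $\phi$ is expanding, it is a hyperbolic bundle embedding.

\begin{lemma}\label{still}
If $\jmath$ is $\varpi$-unknotted, then so is $\jmath\circ e$.
\end{lemma}

\begin{proof}
The differential of $e$ is block triangular, with diagonal blocks $d\phi$ and $\epsilon I$. So the framing induced by $\jmath\circ e$ is the pullback under $\phi$ of the framing induced by $\jmath$, and it is almost invariant.

Since $\hat M$ is connected and $\phi\varpi=\varpi\hat\phi$, we have $\varpi=s_j\hat\phi$ for some $j$. Over $\Conf_d(\Int D^3)$, consider the bundle whose fiber at $(b_1,\dots,b_d)$ is $D^3-\{b_1,\dots,b_d\}$. It has the constant section $v_0$. It has a second section, obtained by moving $b_j$ a short distance in the direction $v_0$. Pull this bundle back along the null-homotopic map $b\circ\hat\phi$. The fiber is connected, so the two pulled-back sections are homotopic through sections. This gives a homotopy in $E-e(M\times0)$ between the maps
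$$x\mapsto e(\varpi x,v_0)\qquad\text{and}\qquad x\mapsto(\varpi\hat\phi x,v_0).$$

Apply $\jmath$. We find that $\lambda_{\jmath e}\circ\varpi$ is homotopic to $\lambda_\jmath\circ\varpi\circ\hat\phi$ in $S^n-\jmath e(M\times0)$. The second map is null-homotopic already in the subset $Y_\jmath$. As $S^n-\jmath e(M\times0)$ deformation retracts to $Y_{\jmath e}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-realize}]
Write $M=\Pi\backslash N$. The map $\phi$ lifts to the nilmanifold $(\Pi\cap N)\backslash N$. If $M$ is flat, this cover is a torus, so $q\leq2$ by the theorem on tori in \cite{DLWY}, and $q=2$ by Proposition \ref{main-two}.

Suppose that $N$ is not abelian. Then $p\geq3$, and no finite cover of $M$ is homeomorphic to a flat manifold. So $q\geq3$ by Proposition \ref{main-two}.

For the upper bound, put $d=|\det A|$ and $K=K_p\,d^{4^p}$. By Lemma \ref{cover}, $\phi$ lifts to an endomorphism $\phi'$ of a $K$-commutative finite cover $M'$, and $\phi'$ still has $d$ sheets. Construct $\varpi$ and $e$ for $\phi'$ as above. Proposition \ref{exist} provides a $\varpi$-unknotted embedding $\jmath:M'\times D^3\to\RR^{p+3}$. By Lemma \ref{still}, every $\jmath\circ e^i$ is $\varpi$-unknotted, for the same cover $\varpi$. By Proposition \ref{finite}, there are $k<l$ and a compactly-supported diffeomorphism $f$ of $\RR^{p+3}$ with $f\circ\jmath\circ e^k=\jmath\circ e^l$. With $\jmath'=\jmath\circ e^k$, this reads
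$$f\circ\jmath'=\jmath'\circ e^{\,l-k}.$$
So $f$ realizes the attractor $\bigcap_ie^i(M'\times D^3)$, which has type $(p,3)$ and is derived from $\phi'$.
\end{proof}

\begin{remark}\label{same}
Let $M$ be a nilmanifold. In the notation of Lemma \ref{cover}, the cover used above is defined by $s\fl_0$, where $s=c_0K_pd^{4^p}$. If $A^j\fl_0\subset s\fl_0$ for some $j$, then $\phi^j$ factors through $M'$. In that case $M'\to M$ induces a conjugacy between the shifts on $\varprojlim(M',\phi')$ and $\varprojlim(M,\phi)$, so the solenoid of $\phi$ itself is an attractor in $\RR^{p+3}$. For example, fix a positive grading of the rational Lie algebra of $M$. The condition holds for the dilation by $m$ whenever $m>1$ is divisible by a constant depending only on $M$ and the grading.
\end{remark}

\section{Non-wandering sets made of DE attractors}\label{Sec-global}

In this section we prove Theorem \ref{main-global}. Let $f$ be a diffeomorphism of a closed connected manifold $X$ whose non-wandering set is a finite disjoint union of DE attractors and repellers. We identify the defining disk bundles with their images in $X$. All of them have fibers of dimension at least two, by Proposition \ref{main-two}.

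We first recall the argument of \cite[Lemma 1]{JNW}. The complement of the repellers is an increasing union of complements of tubular neighborhoods of submanifolds of codimension at least two, so it is connected. The forward orbit of a point in this complement eventually stays outside the repelling disk bundles, so it accumulates on an attractor. Thus the complement is the disjoint union of the open basins of the attractors. Hence there is exactly one attractor $\Lambda_1$, and likewise exactly one repeller $\Lambda_2$.

Let $E_i\to M_i$ be their disk bundles, of type $(p_i,q_i)$. The basins are
$$U_1=\bigcup_kf^{-k}(E_1)=X-\Lambda_2,\qquad U_2=\bigcup_kf^{k}(E_2)=X-\Lambda_1.$$
Identify the expanding map of $M_i$ with an algebraic one on $\Pi_i\backslash N_i$, induced by $A_i$. Then $\pi_1(U_i)$ is the strictly increasing union
$$\Pi_i^\infty=\bigcup_{k\geq0}A_i^{-k}\,\Pi_i\,A_i^{k}\ \subset\ N_i\rtimes\Aut(N_i).$$
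In particular it is not finitely generated.

\begin{lemma}\label{pi1}
We have $q_1=q_2=2$. The maps $\pi_1(E_i)\to\pi_1(X)$ are onto, and $\pi_1(X)$ is finite.
\end{lemma}

\begin{proof}
The set $U_1$ is the increasing union of the sets $X-f^{-k}(E_2)$. By general position, $\pi_1(U_1)\to\pi_1(X)$ is onto, and it is an isomorphism if $q_2\geq3$. Since $\pi_1(X)$ is finitely generated, $q_2=2$. For the same reason, some $\pi_1(f^{-k}E_1)$ maps onto $\pi_1(X)$. Applying $f^k$, we see that $\pi_1(E_1)$ does. The same arguments apply with the indices exchanged.

It follows that in any connected finite cover of $X$ to which $f$ lifts, the preimage of each $E_i$ is connected, and the lift again has one DE attractor and one DE repeller as its non-wandering set.

The group $\pi_1(X)$ is a quotient of $\Pi_1$, so it is virtually nilpotent. If it were infinite, it would have a characteristic subgroup of finite index with positive first Betti number. Passing to that cover, we could assume $H^1(X;\ZZ)\neq0$. This group embeds equivariantly in $H^1(E_1;\ZZ)$. But $f^*$ has determinant $\pm1$ on the first group, while all its eigenvalues on the second have modulus greater than $1$ by (F2). This is a contradiction.
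\end{proof}

So $p_1=p_2$; call this number $p$. A \emph{meridian} of $f^k(E_1)$ is the boundary of one of its disk fibers.

\begin{lemma}\label{central}
For every $k$, the class of a meridian of $f^k(E_1)$ in $\pi_1(U_2)=\Pi_2^\infty$ lies in the center of $N_2$.
\end{lemma}

\begin{proof}
We may replace $E_1$ by $f^k(E_1)$ and take $k=0$. Put
$$B=X-(\Lambda_1\cup\Lambda_2)=U_1-\Lambda_1=U_2-\Lambda_2.$$
For $a<b$, the region $f^a(E_1)-\Int f^b(E_1)$ is a bundle over the aspherical manifold $M_1$, and its fiber is a disk with at least two holes. Each of its two boundary components is $\pi_1$-injective, as one checks on the fiber and on the base. The set $B$ is the union of a bi-infinite chain of such regions. By van Kampen's theorem, $\pi_1(\partial E_1)\to\pi_1(B)$ is injective.

The compact set $\partial E_1\subset U_2-\Lambda_2$ lies in a region $C=f^a(E_2)-\Int f^{-a}(E_2)\subset B$ for some large $a$. So $\pi_1(\partial E_1)\to\pi_1(C)$ is injective as well. Now $C$ is a bundle over $M_2$ whose fiber is a disk with holes. Hence the kernel of $\pi_1(C)\to\pi_1(f^aE_2)$ is free.

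The group $\pi_1(\partial E_1)$ is virtually polycyclic of Hirsch length $p+1$. The meridian $\mu$ generates a normal subgroup of it, so the centralizer $H$ of $\mu$ has index at most two. The kernel of $H\to\pi_1(f^aE_2)$ is both free and virtually polycyclic, hence cyclic. The image of $H$ therefore has Hirsch length at least $p$. So it has finite index in $\pi_1(f^aE_2)\subset\Pi_2^\infty$, and contains a lattice of $N_2$.

Write the image of $\mu$ as $(x,\sigma)\in N_2\rtimes\Aut(N_2)$; here $\sigma$ has finite order. This element commutes with a lattice, and an automorphism of $N_2$ is determined by its values on a lattice. Hence $\sigma$ is conjugation by $x^{-1}$. Thus $\sigma$ is unipotent and of finite order, so $\sigma=1$ and $x$ is central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-global}]
We show first that $p=1$. By Lemma \ref{pi1} we may pass to the universal cover for this purpose, and assume that $X$ is simply connected.

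The manifolds $Y_k=X-\Int f^k(E_1)$ exhaust $U_2$. One obtains $X$ from $Y_k$ by attaching one $2$-cell along a meridian, and then cells of higher dimension. So $\pi_1(Y_k)$ is normally generated by that meridian, and $H_1(Y_k)$ is cyclic. The center of $N_2$ is a normal subgroup of $N_2\rtimes\Aut(N_2)$. By Lemma \ref{central}, it contains the image of every $\pi_1(Y_k)$, and hence all of $\Pi_2^\infty$. Therefore $\Pi_2^\infty$ is abelian, and
$$\Pi_2^\infty=H_1(U_2)=\varinjlim H_1(Y_k)$$
is locally cyclic. It contains $\Pi_2\cong\ZZ^p$, so $p=1$.

The original manifold $X$ thus has dimension three. Its fundamental group is finite, so it is orientable. By \cite[Theorem 2]{JNW}, a closed orientable $3$-manifold admits a diffeomorphism whose non-wandering set is a finite union of such solenoids if and only if it is a lens space. This gives both directions of the theorem.
\end{proof}

\end{document}
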